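\documentclass[11pt,leqno]{article}

\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}

\begin{document}

\title{Minimizing cones, uniqueness and self-similar blow-up profiles for wave maps in all supercritical dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u_0$ be a $0$-homogeneous weakly harmonic map from $\R^d$, $d\geq3$, to a closed manifold. We prove that $u_0$ minimizes the Dirichlet energy if and only if it is the only wave map with data $(u_0,0)$ obeying the energy inequality. Germain obtained this equivalence for equivariant maps in dimension $3$, under hypotheses on the target. We need no symmetry, and we also remove those hypotheses from the equivariant statement.

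For a rotationally symmetric target with an equator, we then give a necessary and sufficient condition for the existence of a smooth self-similar blow-up profile in every odd dimension. In even dimensions we prove existence and non-existence results. In particular, every ellipsoid of revolution whose equator map is not minimizing has infinitely many smooth profiles, whatever the dimension.
\end{abstract}

\section{Introduction}

\subsection{The geometric setting}

Throughout, $d\geq 3$, $B$ is the open unit ball of $\R^d$, and $(r,\omega)$ are polar coordinates. We work in two settings.

\subsubsection{The general setting}

The target $N$ is a closed submanifold of a Euclidean space, and $u_0(x)=h(\omega)$, with $h\in H^1(\Sp^{d-1},N)$, is weakly harmonic on $\R^d$. We do not require $h$ to be smooth, or $u_0$ to be stationary.

\subsubsection{The equivariant setting}

This is the setting of \cite{Ge}. The metric of $N$ is $d\phi^2+g(\phi)^2d\chi^2$, where $g$ is smooth and odd and $g'(0)=1$. We assume that $g'$ has a first positive zero $\phi^*$, and nothing else about $g$. We fix an eigenmap $\chi$ on $\Sp^{d-1}$ with $|\nabla\chi|^2=k=\ell(\ell+d-2)$, $\ell\geq1$. All maps, competitors as well as solutions, have the form $R_\chi\phi=(\phi(r),\chi(\omega))$. The role of $u_0$ is played by the equator map $\phi\equiv\phi^*$. We write
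$$
F=k\,gg' ,
$$
so that $F$ is odd, $F'(0)=k$, $F>0$ on $(0,\phi^*)$ and $F(\phi^*)=0$.

\subsection{Harmonic maps and the equator map}

We call $u_0$ \emph{minimizing} if it minimizes $\int_B|\nabla u|^2$ for its own boundary values. By homogeneity, it then does so in every ball $B_R$ centered at $0$. For equivariant maps the energy is a multiple of
$$
E_e(\phi)=\int_0^1\Big(\phi_r^2+\frac{k}{r^2}g(\phi)^2\Big)r^{d-1}dr .
$$
A minimizing equator map is automatically the unique minimizer. Indeed, any other one, extended by $\phi^*$, would be a minimizer in $B_2$, so it would solve a second order ODE on $(0,2)$ and equal $\phi^*$ on $(1,2)$.

We say that the equator map is \emph{minimizing from below} if $E_e(\phi)\geq E_e(\phi^*)$ whenever $0\leq\phi\leq\phi^*$ and $\phi(1)=\phi^*$. If $g(\phi^*+\cdot)$ is even, this is the same as being minimizing, since any competitor can be folded into $[0,\phi^*]$. By Hardy's inequality, the equator map is minimizing from below if
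\begin{equation}\label{hardy}
F(\phi)\leq \tfrac{(d-2)^2}{4}(\phi^*-\phi)\quad\mbox{on }[0,\phi^*],
\end{equation}
and in particular if $F'\geq-\frac{(d-2)^2}{4}$ on $[0,\phi^*]$.

\subsection{Wave maps}

\subsubsection{Weak solutions and the energy inequality}

A weak solution is an $N$-valued map with $u_t,\nabla u\in L^\infty_{loc}([0,\infty),L^2_{loc})$ such that
$$
(WM)\qquad u_{tt}-\Delta u=Q(u)
$$
in distributions, the data being attained weakly. Here $Q(u)$ is the usual second fundamental form term, quadratic in the first derivatives. In the equivariant setting the equation is
$$
(EWM)\qquad \phi_{tt}-\phi_{rr}-\frac{d-1}{r}\phi_r+\frac{F(\phi)}{r^2}=0 ,
$$
and we impose it on $r>0$. The axis has zero capacity, so the equation holds across it as soon as $F(\phi)/r^2$ is locally integrable, for instance if $g'$ is bounded.

Let $e=|u_t|^2+|\nabla u|^2$. For the data $(u_0,0)$, the \emph{energy inequality} is
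\begin{equation}\label{ineq}
\int_{B_{R-T}}e(x,T)\,dx+\int_{B_R\setminus B_{R-T}}|\nabla u-\omega\otimes u_t|^2(x,R-|x|)\,dx\leq\int_{B_R}|\nabla u_0|^2dx
\end{equation}
for almost all $0<T<R$. The second term is the flux through the side of the cone. We say that $u$ \emph{conserves energy locally} if $e(\cdot,t)\to|\nabla u_0|^2$ in $L^1_{loc}$ as $t\to0$ and
\begin{equation}\label{cons}
\partial_te=2\operatorname{div}(u_t\cdot\nabla u)\qquad\mbox{in }\mathcal D'(\R^d\times(0,\infty)).
\end{equation}
Testing \eqref{cons} with products of a function of $t$ and a function of $t+|x|$ then gives \eqref{ineq} with equality.

\subsubsection{Blow-up profiles}

The function $\psi(r/t)$ solves $(EWM)$ for $0<r<t$ when
\begin{equation}\label{ode}
\rho^2(1-\rho^2)\psi''+\rho(d-1-2\rho^2)\psi'=F(\psi),\qquad 0<\rho<1 .
\end{equation}
A \emph{profile} is a non-zero solution, continuous on $[0,1]$, with $\psi(0)=0$ and $R_\chi\psi\in\mathcal C^\infty(B)$. It is a \emph{smooth profile} if $R_\chi\psi\in\mathcal C^\infty(\bar B)$. In that case $\psi(r/(1-t))$ develops a singularity from smooth data.

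\subsubsection{Earlier work}

Self-similar wave maps were constructed as harmonic maps on hyperbolic space, and used to prove blow-up and non-uniqueness, in \cite{Sh,STZ,CSTZ}. Germain \cite[Theorem 2.1]{Ge} related three properties of the equivariant problem: minimality of the equator map, its uniqueness as a wave map under \eqref{ineq}, and the absence of smooth profiles. He stated their equivalence for $d=3$, assuming either that $g(\phi^*+\cdot)$ is even or that $g$ is positive and decreasing beyond $\phi^*$. For $d\geq4$ he obtained implications in one direction only \cite[Theorem 2.2]{Ge}.

Outside the equivariant class, Widmayer \cite{Wi} proved non-uniqueness for certain harmonic data $\R^3\to\Sp^2$ whose stress-energy tensor is not divergence free. For the harmonic map heat flow, the link between minimality and uniqueness is studied in \cite{GR} with symmetry. It is studied without symmetry, for maps into a hemisphere, by Li \cite{Li}, who like us passes to the limit in a sequence of minimizers.

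As for smooth profiles, the condition at the light cone in odd dimensions is analyzed in \cite{CSTZ}. For the sphere, Bizo\'n \cite{Bi} found infinitely many profiles by shooting when $d$ is odd and the equator map is unstable. The same is stated for $d=4,6$ and $\ell=1$ in \cite{BBM}. For the sphere and $\ell=1$, Bizo\'n and Biernat \cite{BB} found the profile
\begin{equation}\label{explicit}
\psi(\rho)=2\arctan\frac{\rho}{\sqrt{d-2}},\qquad d\geq3 .
\end{equation}
For the related Yang--Mills equation, shooting reduces the odd-dimensional problem to the roots of a polynomial, and the even-dimensional one to the vanishing of the coefficient of a fractional power; see \cite{BK,Bi2} and the references there. We use the same scheme, for an arbitrary target.

\section{Statement of the results}

\subsection{Minimality and uniqueness}

\begin{theo}\label{main}
Let $d\geq3$. In the general setting, and also in the equivariant setting, the following are equivalent.
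\medskip

(i) $u_0$ is minimizing.
\medskip

(ii) The only weak solution with data $(u_0,0)$ that satisfies \eqref{ineq} is $u\equiv u_0$.
\medskip

(iii) There is no map $U\neq u_0$ on $B$ such that
\begin{equation}\label{glue}
u(x,t)=\left\{\begin{array}{ll}U(x/t)&\mbox{if }|x|<t\\ u_0(x)&\mbox{if }|x|\geq t\end{array}\right.
\end{equation}
is a weak solution with data $(u_0,0)$ that conserves energy locally.
\end{theo}

When $(i)$ fails, delaying \eqref{glue} by an arbitrary time yields a continuum of solutions that conserve energy locally.

Known results on minimizing cones now become uniqueness theorems, among all weak solutions satisfying \eqref{ineq}. By \cite{JK}, the map $(x/|x|,0)$ into $\Sp^d$ has the uniqueness property exactly when $d\geq7$. By \cite{BCL}, if $h:\Sp^2\to\Sp^2$ is harmonic and not constant, then $h(x/|x|)$ has it exactly when $h$ is an isometry.

The proof, in Section~\ref{secmain}, rests on two observations.
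\begin{itemize}
\item The left-hand side of \eqref{ineq} is a kinetic energy plus the Dirichlet energy of a competitor for $u_0$.
\item Minimizers on large hyperbolic balls, with boundary values $h$, satisfy a one-sided Pohozaev inequality. It gives compactness, and it prevents any loss of energy on the light cone.
\end{itemize}

\subsection{Profiles, and the case of odd dimensions}

The remaining results concern the equivariant setting. Let $m=\lfloor\frac{d-2}{2}\rfloor$. For a function $v(z)$, put
\begin{equation}\label{Rj}
R_j=\frac{d^j}{dz^j}F(v)+j(d-2-j)\,v^{(j)} .
\end{equation}
This is a smooth function of $v,v',\dots,v^{(j)}$. Given $\phi\in\R$, define numbers $v_0=\phi,v_1,\dots,v_m$ by
\begin{equation}\label{rec}
(2j+3-d)\,v_{j+1}=R_j(v_0,\dots,v_j),\qquad 0\leq j<m .
\end{equation}
For odd $d$, set $P_d(\phi)=R_m(v_0,\dots,v_m)$. It is a universal polynomial in $F(\phi),\dots,F^{(m)}(\phi)$. For instance
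$$
P_3=F,\qquad P_5=-\tfrac12F(F'+2),\qquad P_7=\tfrac1{16}F\big[FF''+2(F'+4)(F'+6)\big].
$$

\begin{theo}\label{odd}
(i) Let $d\geq3$. A profile with $\psi(1)=\phi^*$ exists if and only if the equator map is not minimizing from below. Such a profile is smooth if $d$ is odd. If $d$ is even, it is $\mathcal C^{d/2-1}$ but not $\mathcal C^{d/2}$ at $\rho=1$.
\medskip

(ii) Let $d\geq3$ be odd. A smooth profile exists if and only if the equator map is not minimizing from below, or $P_d$ has a zero in $(0,\phi^*)$.
\end{theo}

Thus, if $d$ is odd and $g(\phi^*+\cdot)$ is even, the three assertions of \cite[Theorem 2.2]{Ge} are equivalent. If $d$ is even, the third of them (no smooth profile with $\psi(1)=\phi^*$) always holds. Since $P_3>0$ on $(0,\phi^*)$, part $(ii)$ also gives the three-dimensional criterion with no hypothesis on $g$.

\subsection{The case of even dimensions}

In even dimensions smoothness at $\rho=1$ is a non-local condition.

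\begin{theo}\label{even}
(i) Let $d=6$, or let $d$ be a multiple of $4$. If the equator map is not minimizing from below, there is an increasing smooth profile with $\psi(1)<\phi^*$.
\medskip

(ii) If $d=4$ and $F'\geq-1$ on $[0,\phi^*]$, there is no smooth profile. If $d=6$ and $F'+3$ vanishes somewhere in $(0,\phi^*)$, there is one.
\medskip

(iii) Let $d\geq3$ be even or odd. Assume that $g'<0$ between $\phi^*$ and the next zero of $g$ (on all of $(\phi^*,\infty)$ if there is none). If $F'(\phi^*)<-\frac{(d-2)^2}{4}$, there are infinitely many smooth profiles.
\end{theo}

We do not obtain an explicit necessary and sufficient condition in even dimensions. In particular, for $d=10,14,18,\dots$ we do not know whether the failure of minimality from below forces a smooth profile when $(iii)$ does not apply. This gap does not occur for ellipsoids.

\subsection{Examples}

\begin{cor}\label{ell}
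Let $N$ be the ellipsoid $|y|^2+y_{M+1}^2/a^2=1$, where $y\in\R^M$ and $a>0$, and let $\nu=k/a^2$.
\medskip

(i) The equator map is minimizing if and only if $\nu\leq\frac{(d-2)^2}{4}$. Otherwise there are infinitely many smooth profiles.
\medskip

(ii) A smooth profile exists if and only if $\nu>\frac14$ for $d=3$, $\nu>1$ for $d=4$, and $\nu>2$ for $d=5$.
\end{cor}

For $\ell=1$ the first sentence of $(i)$ is known \cite{JK,Ba,He}. We see that, for ellipsoids, Germain's three-dimensional theorem holds verbatim when $d=4$ and fails when $d=5$. The next proposition shows that the form of Theorem~\ref{odd} cannot be simplified.

\begin{prop}\label{ex}
(i) For every $d\geq4$ there is a target, with $g(\phi^*+\cdot)$ even, which has both a minimizing equator map and a smooth profile.
\medskip

(ii) For $d=3$ there is a target, with $g>0$ and $g'<0$ on $(\phi^*,\infty)$, whose equator map is not minimizing and which has no smooth profile.
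\end{prop}

By $(ii)$, in the non-periodic case of \cite[Theorem 2.1]{Ge}, it is minimality from below that characterizes the absence of smooth profiles, and not minimality.

\section{Proof of Theorem~\ref{main}}\label{secmain}

Local conservation of energy implies \eqref{ineq}, so $(ii)\Rightarrow(iii)$. The other two implications are proved in both settings at once. For equivariant maps, $|\nabla_\omega U|^2$ stands for $kg(\psi)^2$, and $U-u_0$ for $\psi-\phi^*$.

\subsection{Proof of $(i)\Rightarrow(ii)$}

Let $u$ satisfy \eqref{ineq} with data $(u_0,0)$, and set
$$
V(x)=u\big(x,\min(T,R-|x|)\big),\qquad x\in B_R .
$$
For almost all $(T,R)$, the map $V$ is in $H^1(B_R)$, has trace $u_0$ on $\partial B_R$, and its gradient is given by the chain rule. To see this, approximate $u$ in $H^1_{loc}(\R^d\times[0,\infty))$ by smooth functions. By Fubini's theorem, along a subsequence the approximations and their derivatives converge in $L^2_{loc}$ on almost every slice $\{t=T\}$ and almost every cone $\{t+|x|=R\}$. Their traces at $t=0$ converge to $u_0$ on almost every sphere.

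Now $\nabla V=\nabla u(\cdot,T)$ in $B_{R-T}$, and $\nabla V=\nabla u-\omega\otimes u_t$ in the rest of $B_R$. So \eqref{ineq} says that
$$
\int_{B_{R-T}}|u_t(x,T)|^2dx+\int_{B_R}|\nabla V|^2dx\leq\int_{B_R}|\nabla u_0|^2dx .
$$
If $u_0$ is minimizing, the first integral vanishes for almost all $(T,R)$. Hence $u\equiv u_0$.

\subsection{Proof of $\overline{(i)}\Rightarrow\overline{(iii)}$}

\subsubsection{Minimizers on hyperbolic balls}

Write the radial variable on $B$ as $\rho=1/\cosh\sigma$ with $\sigma<0$, and put
\begin{equation}\label{coord}
\theta=-\coth\sigma=(1-\rho^2)^{-1/2},\qquad\mu=|\sinh\sigma|^{2-d}.
\end{equation}
Then $\mu'=(d-2)\theta\mu$ and $d\rho/d\sigma=\rho/\theta$. The metric $\gamma=(d\sigma^2+d\omega^2)/\sinh^2\sigma$ makes $B$ a hyperbolic space, whose energy functional is $\int(|U_\sigma|^2+|\nabla_\omega U|^2)\,\mu\,d\sigma\,d\omega$. To a map $U$ we associate
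$$
K(\sigma)=\int_{\Sp^{d-1}}|U_\sigma|^2d\omega,\qquad A(\sigma)=\int_{\Sp^{d-1}}\big(|\nabla_\omega U|^2-|\nabla_\omega u_0|^2\big)d\omega .
$$
Let $U^j$ minimize the hyperbolic energy on $\{\sigma<-1/j\}$ with boundary values $u_0$. It exists by the direct method. We extend it by $u_0$ to $\sigma\geq-1/j$.

\begin{lem}\label{poho}
The maps $U^j$ satisfy $A\leq K$ almost everywhere, and $\int_B|\nabla U^j|^2\leq\int_B|\nabla u_0|^2$ for the Euclidean metric.
\end{lem}

\textsc{Proof:} Let $\zeta(\sigma)\geq0$ be smooth and bounded, with bounded derivative. For small $\epsilon>0$, the map $U^j(\sigma+\epsilon\zeta(\sigma),\omega)$ still equals $u_0$ for $\sigma\geq-1/j$, so it is a competitor. Its energy exceeds that of $u_0$ by
$$
\int\big[(1+\epsilon\zeta')^2K(\sigma+\epsilon\zeta)+A(\sigma+\epsilon\zeta)\big]\mu(\sigma)\,d\sigma .
$$
Take $\sigma+\epsilon\zeta$ as the variable of integration and differentiate at $\epsilon=0^+$. This gives $\int[K(\mu\zeta'-\mu'\zeta)-A(\mu\zeta)']\,d\sigma\geq0$. With $f=\mu\zeta$, it reads
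\begin{equation}\label{onesided}
\int(K-A)f'\,d\sigma\geq2(d-2)\int\theta Kf\,d\sigma .
\end{equation}
Only the values of $f$ on $\sigma\leq-1/j$ matter here. Taking for $f$ the primitive of a non-negative test function yields $K\geq A$.

Next take $f=\rho^{d-2}$, that is $\zeta=|\tanh\sigma|^{d-2}$. Since $|U_\sigma|^2=\rho^2(1-\rho^2)|U_\rho|^2$, inequality \eqref{onesided} becomes
$$
\int_B\Big[(1+\rho^2)|U^j_\rho|^2+\frac{|\nabla_\omega U^j|^2-|\nabla_\omega u_0|^2}{\rho^2}\Big]dx\leq0 ,
$$
which implies the second claim. $\blacksquare$

\subsubsection{The limit map}

We use Luckhaus' compactness theorem \cite{Lu}. It states that a sequence of locally minimizing maps from a Riemannian domain to a closed manifold, with locally bounded energies, has a subsequence converging strongly in $H^1_{loc}$ to a locally minimizing map.

In the equivariant setting the corresponding fact is elementary. The functions $\psi^j$ solve \eqref{ode} and are bounded in $H^1$ on compact subsets of $(0,1)$, so a subsequence converges there in $\mathcal C^2$. A competitor for the limit can be joined to $\psi^j$ on an annulus, at a cost tending to $0$. Fatou's lemma then shows that the limit is locally minimizing.

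In both cases, Lemma~\ref{poho} provides a map $U$ which is locally minimizing on $(B,\gamma)$ and satisfies
$$
U-u_0\in H^1_0(B),\qquad A\leq K\ \mbox{ almost everywhere}.
$$

We claim that $U\neq u_0$. Since $(i)$ fails, some competitor $V$ has less Euclidean energy than $u_0$ in $B$. Extend it by $u_0$, and regard it as a function of $(\log r,\omega)$. We have $\mu\sim2^{d-2}e^{(d-2)\sigma}$ as $\sigma\to-\infty$. So, as $L\to\infty$, the hyperbolic energy of $V(\sigma+L,\omega)$ minus that of $u_0$ is
$$
2^{d-2}e^{-(d-2)L}\Big(\int_B|\nabla V|^2-\int_B|\nabla u_0|^2+o(1)\Big)<0 .
$$
Thus $u_0$ is not locally minimizing on $(B,\gamma)$, whereas $U$ is.

We also claim that, with $\Lambda_\epsilon=\{\epsilon<1-\rho<2\epsilon\}$,
\begin{equation}\label{layer}
\frac1\epsilon\int_{\Lambda_\epsilon}\Big[(1-\rho^2)|U_\rho|^2+\big||\nabla_\omega U|^2-|\nabla_\omega u_0|^2\big|\Big]dx\longrightarrow0\qquad\mbox{as }\epsilon\to0 .
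\end{equation}
The first term is at most $4\int_{\Lambda_\epsilon}|U_\rho|^2$, which tends to $0$. For the second, set $W_\epsilon(y,\omega)=U(1-\epsilon y,\omega)$ on $(1,2)\times\Sp^{d-1}$. Since $U-u_0\in H_0^1$, we have $W_\epsilon\to h$ in $L^2$. From $A\leq K$ and the estimate of the first term,
$$
\limsup_{\epsilon\to0}\|\nabla_\omega W_\epsilon\|_{L^2}\leq\|\nabla_\omega h\|_{L^2}.
$$
So $\nabla_\omega W_\epsilon$ converges to $\nabla_\omega h$ weakly, and then strongly, in $L^2$. This proves \eqref{layer}. In the equivariant setting one simply uses $\psi(\rho)\to\phi^*$ as $\rho\to1$.

\subsubsection{The solution inside the light cone}

Define $u$ by \eqref{glue}, and let $w=u-u_0$ and $e_0=|\nabla u_0|^2$. By scaling,
$$
\int\big(|w_t|^2+|\nabla w|^2+|e-e_0|\big)(x,t)\,dx\leq Ct^{d-2}.
$$
So $u$ has the required regularity and attains the data $(u_0,0)$ strongly.

On $\{|x|<t\}$ the Minkowski metric is $-d\tau^2+\tau^2\gamma$, with $\tau^2=t^2-|x|^2$, and $u$ does not depend on $\tau$. Consider first the general setting. Being locally minimizing, $U$ is weakly harmonic and stationary on $(B,\gamma)$. The weak harmonic map equation on each hyperboloid, integrated against $\tau^{d-2}d\tau$, is $(WM)$ in the open cone. We check that
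\begin{equation}\label{stress}
\int\big(\langle du,du\rangle\operatorname{div}X-2\langle du\otimes du,\nabla X\rangle\big)\,dx\,dt=0
\end{equation}
for all smooth vector fields $X$ with compact support in the open cone, the contractions being Lorentzian.
\begin{itemize}
\item If $X$ is tangent to the hyperboloids, \eqref{stress} is the stationarity of $U$, integrated against $\tau^{d-2}d\tau$.
\item If $X=\zeta\partial_\tau$, then $\operatorname{div}X=\zeta_\tau+\frac d\tau\zeta$, and the tangential part of $\nabla X$ is $\frac\zeta\tau\mathrm{Id}$. The integral equals $\iint|dU|_\gamma^2\,\partial_\tau(\tau^{d-2}\zeta)\,d\tau\,d\mathrm{vol}_\gamma=0$.
\end{itemize}
The choice $X=\zeta\partial_t$ in \eqref{stress} gives \eqref{cons} in the open cone.

In the equivariant setting, $\phi$ is a classical solution for $0<r<t$, so \eqref{cons} holds there. It extends across the axis. Indeed, cutting off the region $r<\delta$ produces an error bounded by
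$$
\frac C\delta\int_{r<2\delta}|\phi_t\phi_r|\,dx\,dt\leq C\int_0^{C\delta}\psi'^2\rho^{d-1}d\rho\longrightarrow0 ,
$$
because $\phi_t=-\rho\,\phi_r$.

\subsubsection{Crossing the light cone}

Since $u_0$ is a static weak solution, we have in the open cone
$$
w_{tt}-\Delta w=Q(u)-Q(u_0),\qquad \partial_t(e-e_0)=2\operatorname{div}(u_t\cdot\nabla u).
$$
The functions $w$, $Q(u)-Q(u_0)$, $e-e_0$ and $u_t$ vanish outside the cone. It suffices to extend these two identities to $t>0$.

Let $\eta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set $\eta_\epsilon=\eta(\frac{1-\rho}{\epsilon})$ with $\rho=r/t$. Test the two identities with $\zeta\eta_\epsilon$, where $\zeta\in\mathcal C_c^\infty(\R^d\times(0,\infty))$. The terms in which $\eta_\epsilon$ is differentiated are the integrals of $\zeta$ times
$$
w_t\,\partial_t\eta_\epsilon-w_r\,\partial_r\eta_\epsilon=\frac{\eta'}{\epsilon t^2}(1-\rho^2)U_\rho
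$$
and
$$
(e-e_0)\partial_t\eta_\epsilon-2u_t\cdot u_r\,\partial_r\eta_\epsilon=\frac{\rho\,\eta'}{\epsilon t^3}\Big[\frac{|\nabla_\omega U|^2-|\nabla_\omega u_0|^2}{\rho^2}-(1-\rho^2)|U_\rho|^2\Big].
$$
The first integral is $O(\int_{\Lambda_\epsilon}|U_\rho|)$, and the second tends to $0$ by \eqref{layer}. Letting $\epsilon\to0$, we find that $u$ is a weak solution which conserves energy locally. Theorem~\ref{main} is proved.

\section{The profile equation}

\subsection{Solutions regular at the origin}

In the variable $\sigma$ of \eqref{coord}, equation \eqref{ode} is
\begin{equation}\label{odes}
\psi_{\sigma\sigma}+(d-2)\theta\,\psi_\sigma=F(\psi),\qquad\mbox{that is}\quad(\mu\psi_\sigma)_\sigma=\mu F(\psi).
\end{equation}
The quantity $H=\psi_\sigma^2-kg(\psi)^2$ satisfies $H_\sigma=-2(d-2)\theta\psi_\sigma^2\leq0$.

For each $\alpha\in\R$ there is exactly one solution $\psi_\alpha=(\alpha+o(1))e^{\ell\sigma}$ as $\sigma\to-\infty$. It is obtained by contraction, in the norm $\sup e^{-\ell\sigma}(|\psi|+|\psi_\sigma|)$, from
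$$
\psi=\alpha e^{\ell\sigma}+\int_{-\infty}^\sigma\frac{e^{\ell(\sigma-s)}-e^{-(\ell+d-2)(\sigma-s)}}{2\ell+d-2}\big[F(\psi)-k\psi-(d-2)(\theta-1)\psi_\sigma\big](s)\,ds .
$$
It is standard that the $\psi_\alpha$ are the only solutions tending to $0$ at the origin, and that $R_\chi\psi_\alpha$ is smooth there (see \cite[Lemma 2.5]{CSTZ}). As $\psi_{-\alpha}=-\psi_\alpha$, we take $\alpha>0$.

Each argument below follows the solutions only while they stay in a fixed compact interval. We may therefore modify $F$ outside a larger interval, so that $F$ and its derivatives are bounded. Since $\mu'\geq(d-2)\mu$, equation \eqref{odes} gives
$$
|\psi_\sigma(\sigma)|\leq\frac1{d-2}\sup_{(-\infty,\sigma]}|F(\psi)| .
$$
Hence $\psi_\alpha$ is defined up to $\rho=1$, and $\alpha\mapsto\psi_\alpha$ is continuous from $[0,\infty)$ to $\mathcal C([0,1])$. Continuous dependence on parameters, with Gronwall's lemma, gives two limits.
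\begin{itemize}
\item As $\alpha\to0$, the function $\psi_\alpha/\alpha$, which solves \eqref{odes} with nonlinearity $F(\alpha\,\cdot)/\alpha$, stays bounded. It converges to the solution $\psi_{lin}\sim e^{\ell\sigma}$ of the equation with $F(\psi)=k\psi$.
\item As $\alpha\to\infty$, the function $\psi_\alpha(\sigma-\ell^{-1}\log\alpha)$ converges in $\mathcal C^1_{loc}(\R)$ to the static solution $\Phi$, defined by
$$
\Phi''+(d-2)\Phi'=F(\Phi),\qquad\Phi\sim e^{\ell\sigma}\ \mbox{ as }\sigma\to-\infty .
$$
\end{itemize}
By \eqref{odes}, $\psi_\alpha$ has a positive derivative until it first reaches $\phi^*$. The same holds for $\Phi$.

\subsection{Reaching the equator}

Let $\alpha_*\in(0,\infty]$ be the largest number such that $\psi_\alpha<\phi^*$ on $[0,1]$ for all $0<\alpha<\alpha_*$.

\begin{lem}\label{reach}
We have $\alpha_*=\infty$ if and only if the equator map is minimizing from below. If $\alpha_*<\infty$, then $\psi_{\alpha_*}$ is increasing and $\psi_{\alpha_*}(1)=\phi^*$. In both cases, $\psi_\alpha(1)$ takes every value in $(0,\phi^*)$ as $\alpha$ ranges over $(0,\alpha_*)$.
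\end{lem}

\textsc{Proof:} Suppose that $\alpha_*<\infty$, and let $\psi=\psi_{\alpha_*}$. By continuity, $\psi\leq\phi^*$ with equality somewhere. Equality at some $\rho<1$ would force $\psi\equiv\phi^*$. So $\psi$ increases to $\psi(1)=\phi^*$. The formula for $H_\sigma$ gives
$$
\frac{d}{d\rho}\Big[\rho^{d-2}\big(H+kg(\phi^*)^2\big)\Big]=-(d-2)\rho^{d-1}\Big[(1+\rho^2)\psi'^2+k\,\frac{g(\psi)^2-g(\phi^*)^2}{\rho^2}\Big].
$$
The bracket on the left is non-negative and vanishes at $\rho=0$. Integrating, we get
$$
E_e(\psi)+\int_0^1\psi'^2\rho^{d+1}d\rho\leq E_e(\phi^*).
$$
So the equator map is not minimizing from below.

Suppose that $\alpha_*=\infty$. Then $\Phi\leq\phi^*$, hence $\Phi<\phi^*$ by uniqueness for the ODE. Thus $\Phi$ increases to a limit. By the equation, $\Phi'$ tends to $0$ and the limit is a zero of $F$, that is $\phi^*$. We use $\Phi$ as a calibration, in the classical way. Define $p\in\mathcal C([0,\phi^*])$ by $\Phi'=p(\Phi)$, and let $S(\phi)=\int_\phi^{\phi^*}p$. Integrating $pp'+(d-2)p=F$ from $\phi$ to $\phi^*$ gives
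$$
k\big(g(\phi)^2-g(\phi^*)^2\big)=p(\phi)^2-2(d-2)S(\phi).
$$
For a competitor with values in $[0,\phi^*]$, it follows that
$$
E_e(\phi)-E_e(\phi^*)=\int_0^1\big(r\phi_r-p(\phi)\big)^2r^{d-3}dr-2\big[r^{d-2}S(\phi)\big]_0^1\geq0 ,
$$
since the boundary term vanishes.

Finally, $\psi_\alpha(1)\to0$ as $\alpha\to0$, and $\psi_\alpha(1)\to\phi^*$ as $\alpha\uparrow\alpha_*$. When $\alpha_*=\infty$, the latter holds because $\liminf\psi_\alpha(1)\geq\Phi(\sigma)$ for every $\sigma$. $\blacksquare$

\subsection{Regularity at the light cone}

The function $v(z)=\psi(1/z)$ solves $(z^2-1)v''-(d-3)zv'=F(v)$ for $z>1$. Differentiating $j$ times, with $R_j$ as in \eqref{Rj} and $\kappa_j=\frac{d-3}{2}-j$, we obtain
\begin{equation}\label{diff}
(z^2-1)v^{(j+2)}-2\kappa_jz\,v^{(j+1)}=R_j ,
\end{equation}
or equivalently
\begin{equation}\label{diff2}
\big((z^2-1)^{-\kappa_j}v^{(j+1)}\big)'=(z^2-1)^{-\kappa_j-1}R_j .
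\end{equation}

\begin{lem}\label{cone}
Let $v$ be a solution which is continuous on $[1,2]$. Then $v\in\mathcal C^m([1,2])$, and its derivatives at $1$ are given by \eqref{rec}.
\medskip

(i) If $d$ is odd, $v$ is smooth at $1$ if and only if $P_d(v(1))=0$. Moreover $P_d(\phi^*)=0$.
\medskip

(ii) If $d$ is even, there is a number $\beta$ such that
$$
(-1)^{m+1}v^{(m+1)}(z)=\beta\,(z^2-1)^{-1/2}+O(1)\qquad\mbox{as }z\to1,
$$
and $v$ is smooth at $1$ if and only if $\beta=0$.
\medskip

(iii) If $d$ is even, $v(1)=\phi^*$ and $v\not\equiv\phi^*$, then $\beta\neq0$, and $v-\phi^*$ has the sign of $(-1)^{m+1}\beta$ near $z=1$.
\medskip

(iv) If $d$ is even, the number $\beta(\alpha)$ associated with $\psi_\alpha$ is continuous in $\alpha$, and positive for small $\alpha>0$.
\end{lem}

\textsc{Proof:} If $v\in\mathcal C^j([1,2])$, then $R_j$ is continuous. Integrating \eqref{diff2} gives the following two facts.
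\begin{itemize}
\item If $\kappa_j>0$, then $v^{(j+1)}$ extends continuously to $z=1$, with value $-R_j(1)/2\kappa_j$. It is bounded by $C(|v^{(j+1)}(2)|+\sup|R_j|)$.
\item If $\kappa_j<0$, then $v^{(j+1)}-c_j(z^2-1)^{\kappa_j}$ is continuous on $[1,2]$, where
\begin{equation}\label{cj}
c_j=3^{-\kappa_j}v^{(j+1)}(2)-\int_1^2(z^2-1)^{-\kappa_j-1}R_j\,dz .
\end{equation}
When $\kappa_j\leq-1$, the boundedness of $v^{(j)}$ forces $c_j=0$.
\end{itemize}
We have $\kappa_j>0$ for $j<m$, which proves the first assertion. We have $\kappa_j\leq-1$ for $j>m$, so $v$ is smooth as soon as it is $\mathcal C^{m+1}$.

$(i)$ Here $\kappa_m=0$, so $v^{(m+2)}=R_m/(z^2-1)$, and $R_m(1)=P_d(v(1))$. If this number is not zero, $v^{(m+1)}$ is unbounded. In any case $v^{(m+1)}=O(|\log(z-1)|)$ near $1$, so $R_m$ is H\"older continuous. If $R_m(1)=0$, it follows that $v^{(m+2)}$ is integrable, and $v\in\mathcal C^{m+1}$. For $v_0=\phi^*$, the recursion \eqref{rec} gives $v_1=\dots=v_m=0$, hence $P_d(\phi^*)=0$.

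$(ii)$ Here $\kappa_m=-\frac12$, and we take $\beta=(-1)^{m+1}c_m$.

$(iii)$ The derivatives of orders $1,\dots,m$ vanish at $1$. So $v-\phi^*=(Cc_m+o(1))(z-1)^{m+1/2}$ with $C>0$, and it remains to exclude $c_m=0$. In that case $v$ is smooth. No $\kappa_j$ is zero, so \eqref{diff} shows that $v-\phi^*$ vanishes to infinite order at $1$. Therefore
$$
D=\sup_{1<z\leq1+\delta}(z-1)^{-\kappa_0-1}|v-\phi^*|<\infty .
$$
Integrating \eqref{diff2} with $j=0$ from $1$ gives $|v'|\leq CD(z-1)^{\kappa_0+1}$, hence $D\leq C\delta D$. For small $\delta$ we get $D=0$, so $v\equiv\phi^*$.

$(iv)$ The bounds above control $R_m$ on $[1,2]$, locally uniformly in $\alpha$. Continuity follows from \eqref{cj} by dominated convergence. The same argument, applied to $\psi_\alpha/\alpha$, shows that $\beta(\alpha)/\alpha$ tends to the coefficient $\beta_{lin}$ of $\psi_{lin}$ as $\alpha\to0$.

For this linear solution, $v=\sum_{i\geq0}b_iz^{-q_i}$ on $z>1$, with $q_i=\ell+2i$, $b_0>0$ and
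$$
\big[q_i(q_i+d-2)-k\big]b_i=q_{i-1}(q_{i-1}+1)\,b_{i-1}.
$$
All the $b_i$ are positive, so $(-1)^jv^{(j)}$ is positive and decreasing for every $j$. In particular $\beta_{lin}\geq0$. If $\beta_{lin}$ were zero, $v$ would be smooth, and \eqref{diff} would give $v^{(m+1)}(1)=(k+m^2)v^{(m)}(1)$. This is impossible, as the two derivatives have opposite signs. $\blacksquare$

\section{Proof of Theorems~\ref{odd} and~\ref{even}}

\subsection{Proof of Theorem~\ref{odd}}

$(i)$ If the equator map is not minimizing from below, $\psi_{\alpha_*}$ is the required profile, by Lemma~\ref{reach}. If it is, then $\alpha_*=\infty$, and every profile satisfies $|\psi|<\phi^*$ on $[0,1]$. The statements on regularity are parts $(i)$ to $(iii)$ of Lemma~\ref{cone}.

$(ii)$ If the equator map is not minimizing from below, $\psi_{\alpha_*}$ is a smooth profile. If it is, the profiles are the functions $\pm\psi_\alpha$, and the set of values $\psi_\alpha(1)$, $\alpha>0$, is exactly $(0,\phi^*)$. By Lemma~\ref{cone}$(i)$, one of them is smooth if and only if $P_d$ vanishes in this interval.

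\subsection{Proof of Theorem~\ref{even}, parts $(i)$ and $(ii)$}

\subsubsection{Multiples of $4$}

If $4$ divides $d$, then $m$ is odd. Since $\psi_{\alpha_*}<\phi^*$ for $\rho<1$, Lemma~\ref{cone}$(iii)$ gives $\beta(\alpha_*)<0$. By Lemma~\ref{cone}$(iv)$, $\beta$ has a zero $\alpha\in(0,\alpha_*)$. Then $\psi_\alpha$ is an increasing smooth profile with $\psi_\alpha(1)<\phi^*$.

\subsubsection{Dimension $4$}

If $F'\geq-1$ on $[0,\phi^*]$, then \eqref{hardy} holds and $\alpha_*=\infty$. So $0<v<\phi^*$ and $v'<0$ on $(1,\infty)$, for every $\alpha>0$. We have $m=1$, $R_1=(F'(v)+1)v'$, and $v''=O(z^{-\ell-2})$ at infinity. Integrating \eqref{diff2} with $j=1$ gives
$$
\beta(\alpha)=-\int_1^\infty\frac{(F'(v)+1)\,v'}{\sqrt{z^2-1}}\,dz>0 .
$$
The inequality is strict because $F'(0)=k$. Hence no profile is smooth.

\subsubsection{Dimension $6$}

Let $\phi_0$ be the first zero of $F'+3$ in $(0,\phi^*)$. By Lemma~\ref{reach}, there is $\alpha<\alpha_*$ with $\psi_\alpha(1)=\phi_0$. For this solution, $R_1=(F'(v)+3)v'$ is negative on $(1,\infty)$ and vanishes at $1$. Since $\kappa_1=\frac12$, we get $v''(1)=0$. Moreover
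$$
v''(z)=-(z^2-1)^{1/2}\int_z^\infty(s^2-1)^{-3/2}R_1(s)\,ds\geq c\,(z-1)^{1/2}\qquad\mbox{on }(1,2),
$$
for some $c>0$. But $m=2$, so $v'''=-\beta(\alpha)(z^2-1)^{-1/2}+O(1)$. Therefore $\beta(\alpha)<0$, and $\beta$ vanishes somewhere in $(0,\alpha)$. This completes the proof of $(ii)$.

If the equator map is not minimizing from below, \eqref{hardy} fails, so $F'<-4$ somewhere in $(0,\phi^*)$. As $F'(0)>0$, the point $\phi_0$ exists. This completes the proof of $(i)$.

\subsection{Proof of Theorem~\ref{even}, part $(iii)$}

We count intersections with the equator, as in \cite{Bi}.

\subsubsection{The static solution oscillates}

Along $\psi_\alpha$, the quantity $H$ decreases from the value $0$, so it is negative. Hence $g(\psi_\alpha)$ never vanishes, and $|\partial_\sigma\psi_\alpha|\leq\sqrt k\,g(\phi^*)$. While $\psi_\alpha>\phi^*$ and $\partial_\sigma\psi_\alpha>0$, the sum $\partial_\sigma\psi_\alpha+(d-2)\psi_\alpha$ decreases. So all the $\psi_\alpha$ stay in a fixed compact interval. The same arguments apply to $\Phi$.

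By LaSalle's principle, $\Phi$ converges to an equilibrium at which $H<0$, and this can only be $\phi^*$. Since $F'(\phi^*)<-\frac{(d-2)^2}{4}$, Sturm's comparison theorem shows that $\Phi-\phi^*$ has infinitely many zeros, all simple.

Let $Z(\alpha)$ be the number of zeros of $\psi_\alpha-\phi^*$ in $0<\rho<1$. These zeros are simple. We have $Z(\alpha)=0$ for small $\alpha$, and the convergence to $\Phi$ gives $Z(\alpha)\to\infty$ as $\alpha\to\infty$.

\subsubsection{Zeros enter one at a time}

The function $w=\psi_\alpha-\phi^*$ solves $(\mu w_\sigma)_\sigma=\mu qw$, with $q$ bounded independently of $\alpha$. Between two zeros lying in $-\delta\leq\sigma<0$, Hardy's inequality with weight $|\sigma|^{2-d}$ gives
$$
\int\mu w_\sigma^2\leq C\int\mu w^2\leq C'\delta^2\int\mu w_\sigma^2 .
$$
So for small $\delta$, independent of $\alpha$, there is at most one zero in that interval. It follows that $Z$ is finite, and that for $\alpha'$ close to $\alpha$
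$$
Z(\alpha)\leq Z(\alpha')\leq Z(\alpha)+1 .
$$
Moreover $Z$ is constant near $\alpha$ unless $\psi_\alpha(1)=\phi^*$.

Set $\alpha_j=\inf\{\alpha>0:Z(\alpha)>j\}$ for $j\geq0$. The properties just listed imply that $Z(\alpha_j)=j$ and $\psi_{\alpha_j}(1)=\phi^*$. In particular $\alpha_0<\alpha_1<\cdots$.

If $d$ is odd, every $\psi_{\alpha_j}$ is a smooth profile. If $d$ is even, note that $\psi_{\alpha_j}-\phi^*$ has the sign $(-1)^{j+1}$ near $\rho=1$. By Lemma~\ref{cone}$(iii)$, the numbers $\beta(\alpha_j)$ are non-zero and alternate in sign. So $\beta$ vanishes in each interval $(\alpha_j,\alpha_{j+1})$.

\section{Proof of Corollary~\ref{ell} and Proposition~\ref{ex}}

\subsection{Ellipsoids}

Write $g=\sin\vartheta$, so that $d\phi=(\cos^2\vartheta+a^2\sin^2\vartheta)^{1/2}d\vartheta$. Then
$$
F'=k\,\frac{\cos^4\vartheta-a^2\sin^4\vartheta}{(\cos^2\vartheta+a^2\sin^2\vartheta)^2},\qquad
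F'+\nu=\nu\,\frac{(1+a^2)\cos^4\vartheta+2a^2\cos^2\vartheta\sin^2\vartheta}{(\cos^2\vartheta+a^2\sin^2\vartheta)^2}.
$$
Thus $F'>-\nu=F'(\phi^*)$ on $[0,\phi^*)$.

If $\nu\leq\frac{(d-2)^2}{4}$, then \eqref{hardy} holds, and the equator map is minimizing because $g(\phi^*+\cdot)$ is even. Otherwise Theorem~\ref{even}$(iii)$ applies. Its proof shows that $\alpha_*<\infty$, so the equator map is not minimizing. This gives $(i)$.

Part $(ii)$ follows from $(i)$ and Theorem~\ref{odd}$(ii)$ when $d=3$, and from $(i)$ and Theorem~\ref{even}$(ii)$ when $d=4$. When $d=5$ we use Theorem~\ref{odd}$(ii)$ again, observing that $F'+2$ has a zero in $(0,\phi^*)$ if and only if $\nu>2$.

\subsection{A minimizing equator with a smooth profile}

Let $d\geq4$ and $k=d-1$. The profile \eqref{explicit} takes its values in $[0,b]$, for some $b<\pi/2$. Let $F=k\sin\phi\cos\phi$ on $[0,b]$. For $\phi^*$ large, we can extend $F$ smoothly so that $0<F\leq\phi^*-\phi$ on $(0,\phi^*)$, with equality on the right near $\phi^*$. Define $g=(\frac2k\int_0^\phi F)^{1/2}$ on $[0,\phi^*]$, and extend it to be odd about $0$ and even about $\phi^*$. Then \eqref{hardy} holds, so the equator map is minimizing. The function \eqref{explicit} is still a smooth profile.

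\subsection{A non-minimizing equator without smooth profiles}

Let $d=3$. On $[0,\phi^*]$, take for $g$ the function of an ellipsoid with $\nu\leq\frac14$. Extend it smoothly so that $g>0$ and $g'<0$ on $(\phi^*,\infty)$, and $g(\phi^*+\delta)\leq\frac12g(\phi^*)$.

The equator map is minimizing from below, so Theorem~\ref{odd}$(ii)$ shows that there is no smooth profile. The normalization $\psi(0)=0$ is no restriction here, since $0$ is the only zero of $g$. On the other hand, the competitor $\phi=\phi^*+\delta\min(1,2-2r)$ satisfies
$$
E_e(\phi)-E_e(\phi^*)\leq2\delta^2-\tfrac38\,k\,g(\phi^*)^2 ,
$$
which is negative for small $\delta$.

\end{document}
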